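# Homology 4-manifolds with $g_2\le 11$ are PL homeomorphic to $S^4$ or $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Sarkar proved that a homology 4-manifold with $g_2\le5$ is a PL sphere. We prove that a homology 4-manifold with $g_2\le 11$ is PL homeomorphic to the standard $S^4$ or the standard $\mathbb{CP}^2$, and that 11 is best possible. The only non-spheres with $g_2=6$ are the stackings of Kühnel's $\mathbb{CP}^2_9$. We also prove that a combinatorial 4-manifold with Euler characteristic 2 and $g_2\le22$ is the standard PL sphere, and we give sphere theorems in all dimensions.

## 1. Introduction

Homology manifolds and combinatorial manifolds are assumed closed and connected. For a $d$-dimensional complex with $f_0$ vertices and $f_1$ edges,
$$g_2=f_1-(d+1)f_0+\binom{d+2}{2}.$$

### Previous results

Walkup [Wa] determined the 3-manifolds that have a triangulation with $g_2\le 17$. In dimension four, Basak and Sarkar [BS1] proved that a homology manifold with $g_2\le5$ is a PL sphere, obtained from spheres with $g_2\le2$ by explicit operations. They point out that their method does not apply to the 9-vertex complex projective plane $\mathbb{CP}^2_9$, which has $g_2=6$. To my knowledge, this is the best previous PL classification of 4-manifolds by $g_2$. In arbitrary dimension, homology manifolds have been described for $g_2\le3$; see [BS2] and its references.

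More is known if one ignores the PL structure or bounds the number of vertices.

- Murai and Novik [MNo] proved that a 4-manifold with $g_2\le14$ is simply connected.
- Swartz [Sw1] proved that $g_2\ge6$ when $b_1=0$ and $b_2=1$.
- Simple connectivity, the inequality $g_3\le g_2^{\langle2\rangle}$ [Sw2] and Freedman's theorem together determine the *topological* type when $g_2\le9$. This argument does not exclude exotic PL structures, and it allows $b_2=2$ when $g_2=10$ or $11$.
- Bagchi and Datta [BD1] proved that a combinatorial 4-manifold with at most 12 vertices and the mod 2 homology of $S^4$ is a PL sphere.

### New results

Throughout, $S^4$ and $\mathbb{CP}^2$ carry their standard PL structures.

**Theorem A.** *Let $\Delta$ be a homology 4-manifold, over any field, with $g_2(\Delta)\le11$.*

1. *$\Delta$ is a combinatorial manifold, PL homeomorphic to $S^4$ or to $\mathbb{CP}^2$.*
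2. *$\Delta$ is a non-sphere with $g_2(\Delta)\le6$ if and only if it is obtained from $\mathbb{CP}^2_9$ by a possibly empty sequence of stellar subdivisions of facets.*

*The bound 11 is best possible, since $g_2(\mathbb{CP}^2_9\#\mathbb{CP}^2_9)=12$.*

In particular, the minimum of $g_2$ over triangulations of $\mathbb{CP}^2\#\pm\mathbb{CP}^2$ is exactly 12.

**Theorem B.**

1. *A combinatorial 4-manifold with $\chi=2$ and $g_2\le22$ is PL homeomorphic to $S^4$.*
2. *A combinatorial 4-manifold with $\chi=3$ and $g_2\le16$ is PL homeomorphic to $\mathbb{CP}^2$.*
3. *A homology 4-sphere over a field $\mathbb F$ with $g_2\le16$ is a PL sphere. This bound is best possible if $\operatorname{char}\mathbb F\ne2$.*

Thus any combinatorial triangulation of an exotic 4-sphere has $f_1\ge5f_0+8$. A 4-manifold with at most 12 vertices has $g_2\le21$, so part 1 also contains the result of Bagchi and Datta quoted above.

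**Theorem C.** *Let $d\ge4$.*

1. *An integral homology $d$-manifold with the integral homology of $S^d$ and $g_2\le20$ is a PL sphere.*
2. *A combinatorial $d$-manifold with $g_2<\binom{\lfloor d/2\rfloor+2}{2}$ is a PL sphere. This is best possible for $d=4,8,16$.*

By Alexander's theorem [Al], every complex in Theorem A can be obtained from the boundary of the 5-simplex or from $\mathbb{CP}^2_9$ by edge subdivisions and their inverses. These are special cases of the edge expansions and contractions of [BS1]. The reductions in [BS1] lower $g_2$ stage by stage; no such monotonicity is claimed here.

### Method

We order the vertices at random and count critical points. This follows Brehm and Kühnel [BK1], Bagchi and Datta [BD3], and especially Murai [Mu], who bounded the averages by graded Betti numbers.

We sharpen Murai's bound by a correction term that depends on the vertex links. Under the hypotheses of Theorem B, this gives an ordering with at most one critical point of index two. We convert that ordering into a handle decomposition with at most one 2-handle, to which theorems on Dehn surgery apply. The correction term also forces a 10-clique when $\chi=4$ and $g_2\le11$, and this lets us exclude that case.

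## 2. Conventions and quoted results

We write $K[W]$ for the subcomplex of faces of $K$ contained in $W$. A $d$-dimensional complex is *prime* if it has no *missing facet*, that is, no non-face of size $d+1$ all of whose proper subsets are faces. Homology 3-manifolds are combinatorial 3-manifolds. Until Section 6, Betti numbers are rational.

**(F1) Rigidity** [Ka]. The graph of a homology $d$-manifold with $d\ge3$ is generically $(d+1)$-rigid. Hence $g_2\ge0$ is the dimension of its space of stresses, for a generic embedding in $\mathbb R^{d+1}$. One has $g_2=0$ only for stacked spheres, and $g_2(\operatorname{lk}v)\le g_2(\Delta)$ for every vertex $v$. The cone over a generically $d$-rigid graph is generically $(d+1)$-rigid.

In algebraic form (see [Sw2, §2]): over any infinite field, the Stanley–Reisner ring modulo $d+2$ generic linear forms has dimension $g_2$ in degree two.

**(F2) Dimension three** [Wa]. A combinatorial 3-manifold with $g_2\le16$ is $S^3$ or an $S^2$-bundle over $S^1$. By (F1), a homology 4-manifold with $g_2\le16$ is therefore a combinatorial manifold, as noted in [Sw2, Remark 4.11].

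**(F3) Fundamental group** [MNo]. A homology $d$-manifold with $d\ge3$ and $g_2<\binom{d+2}2$ is simply connected.

**(F4) Missing facets** [Wa, BD2]. A combinatorial 4-manifold with a missing facet arises by a handle addition or is a connected sum $\Delta_1\#\Delta_2$ of combinatorial 4-manifolds with fewer vertices. In the simply connected case it is a connected sum. Both $g_2$ and $\chi-2$ are additive under connected sum.

**(F5) Redundant rigidity** [Z]. Let $S$ be a prime 3-sphere other than the boundary of the 4-simplex. Then the graph of $S$ with any one edge removed is generically 4-rigid.

**(F6) Few vertices** [KL]. Call a complex *3-neighborly* if every three vertices form a face. The only 3-neighborly combinatorial 4-manifold with 9 vertices is $\mathbb{CP}^2_9$, and there is none with 10 vertices. The proof in [KL] is a computer enumeration.

**(F7) Surgery.** If integral surgery on a knot in $S^3$ gives $S^3$, then the knot is trivial and the framing is $\pm1$ [GL]. If it gives $S^1\times S^2$, then the knot is trivial and the framing is $0$ [Ga]. Every self-diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LP].

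We also use standard PL topology [RS] and the equivalence of the PL and smooth classifications in dimension four.

Let $\Delta$ be a combinatorial 4-manifold, and write $g=g_2(\Delta)$, $\chi=\chi(\Delta)$ and $S_v=\operatorname{lk}v$. The Dehn–Sommerville relations give
$$f_2=4f_1-10f_0+10\chi. \tag{1}$$
Consequently
$$\sum_v g_2(S_v)=3f_2-8f_1+10f_0=4g+30(\chi-2). \tag{2}$$

Finally, let $W\sqcup W'$ be the vertex set of a combinatorial manifold $K$. Then $K$ is the union of regular neighborhoods of $K[W]$ and $K[W']$ that meet along their common boundary. When $K$ is a sphere, Alexander duality therefore relates these two subcomplexes. Also,
$$\begin{aligned}\chi(K[W])+\chi(K[W'])&=\chi(K)&&\text{if }\dim K=4,\\ \chi(K[W])&=\chi(K[W'])&&\text{if }\dim K=3.\end{aligned} \tag{3}$$

## 3. Random induced subcomplexes of a 3-sphere

Let $S$ be a triangulated 3-sphere with $n$ vertices, and let $R=\mathbb R[S]$ be its Stanley–Reisner ring, with variables $x_a$. Choose linear forms $y_1,\dots,y_n$ whose coefficients are algebraically independent over $\mathbb Q$. Put
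$$R^{(j)}=R/(y_1,\dots,y_j),\qquad q_j=\dim R^{(j)}_2,\qquad r_j=q_{j-1}-q_j,$$
with $q_j=r_j=0$ for $j>n$. Thus $r_j$ is the rank of multiplication by $y_j$ from $R^{(j-1)}_1$ to $R^{(j-1)}_2$. By (F1),
$$g_2(S)=q_5=r_6+r_7+\cdots .$$

Define
$$w_j=\int_0^1p^2(1-p)^{j-2}\,dp=\frac{2}{(j-1)j(j+1)},\qquad \lambda(S)=\sum_{j\ge6}w_jr_j .$$
Since $\sum_{j=6}^m w_j=\frac1{30}-\frac1{m(m+1)}$, induction on $m\ge5$ gives
$$\sum_{j=6}^m(m+1-j)w_j=\frac{m-10}{30}+\frac1{m+1}=\frac{(m-4)(m-5)}{30(m+1)}. \tag{4}$$

Let $c(K)$ denote the number of components of $K$, so $c(K)=0$ if $K$ has no vertices.

**Lemma 1.** *Choose $p\in[0,1]$ uniformly, and then put each vertex of $S$ into $W$ independently with probability $p$. Then*
$$\mathbb E\,c(S[W])-1\le\frac{n-10}{30}-\lambda(S).$$

*Proof.* Let $\alpha_j=n+1-j-r_j\ge0$ be the nullity of multiplication by $y_j$ on $R^{(j-1)}_1$. We have $q_0=n+f_1(S)$ and $q_5=f_1(S)-4n+10$. So $\alpha_1+\dots+\alpha_5=0$, and these five numbers all vanish.

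We now use a standard Koszul estimate (compare [CHH]). Write $H_i(j)$ for the Koszul homology $H_i(y_1,\dots,y_j;R)$, and put $k_i(j)=\dim H_i(j)_{i+1}$ for $i\ge1$. The exact sequence
$$H_i(j-1)_{i+1}\to H_i(j)_{i+1}\to H_{i-1}(j-1)_i\xrightarrow{\ \pm y_j\ }H_{i-1}(j-1)_{i+1}$$
gives
$$k_1(j)\le k_1(j-1)+\alpha_j,\qquad k_i(j)\le k_i(j-1)+k_{i-1}(j-1)\quad(i\ge2).$$
Since $k_i(0)=0$, it follows that $k_i(n)\le\sum_j\alpha_j\binom{n-j}{i-1}$.

By Hochster's formula, $k_i(n)=\sum_{|W|=i+1}(c(S[W])-1)$. The empty set has probability $1/(n+1)$. Therefore
$$\begin{aligned}
\mathbb E\,c(S[W])-1&=-\frac1{n+1}+\sum_{i=1}^{n-1}k_i(n)\int_0^1p^{i+1}(1-p)^{n-i-1}dp\\
&\le-\frac1{n+1}+\sum_{j=6}^n\alpha_jw_j ,
\end{aligned}$$
by the binomial theorem. Substitute $\alpha_j=n+1-j-r_j$ and apply (4). ∎

The next lemma is a degree-two form of Green's hyperplane restriction theorem, together with an extremal case. We prove it directly.

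**Lemma 2.**

1. *If $q_j>0$, then $r_{j+1}>r_{j+2}$. So the sequence $(r_j)$ decreases strictly until it reaches zero, and $q_j\le\binom{r_{j+1}+1}{2}$.*
2. *If $q_j=3$ and $q_{j+1}=1$, then the graph of $S$ contains a clique on $j+2$ vertices.*

*Proof.* Put $B=R^{(j)}$ and $y=y_{j+1}$. By genericity, $r_{j+1}$ is the largest rank of multiplication $B_1\to B_2$ by any linear form. Since $B_2\ne0$ is spanned by squares, $y^2\ne0$. In particular $r_{j+1}>0$.

(1) We may assume $j+2\le n$. Put $y'=y_{j+2}$. By genericity, $yy'$ is a nonzero element of $yB_1\cap y'B_1$. Hence
$$r_{j+2}=\dim y'B_1-\dim(yB_1\cap y'B_1)\le r_{j+1}-1 .$$

(2) Here $\dim B_2=3$ and the largest rank is 2. Let $U$ be the set of $u\in B_1$ with $yu\notin\mathbb Ry^2$ and $u^2\notin yB_1$. Each condition defines a nonempty Zariski open set, so $U$ is dense in $B_1$.

For $u\in U$, the elements $y^2,yu,u^2$ form a basis of $B_2$. We may therefore identify $B_2$ with the quadratic forms in a polynomial ring $\mathbb R[y,u]$. For every real $s$,
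$$(y+su)B_1=(y+su)\langle y,u\rangle ,$$
because the right side already has dimension 2.

Let $Z=\{z\in B_1:yz=0\}$. For $z\in Z$ we have $s\,uz=(y+su)z$. So the binary quadratic form $uz$ is divisible by $y+su$ for every $s\ne0$, which forces $uz=0$. Since $U$ spans $B_1$, we conclude that $ZB_1=0$.

Fix $u\in U$, so that $B_1=\langle y,u\rangle\oplus Z$. Let $\ell_a$ be the component of $x_a$ in $\langle y,u\rangle$. If $ab$ is a non-edge, then $\ell_a\ell_b=x_ax_b=0$, and so $\ell_a=0$ or $\ell_b=0$. Thus $C=\{a:\ell_a\ne0\}$ is a clique.

The surjection $R_1\to\langle y,u\rangle$ factors through the coordinate projection onto $\mathbb R^C$. It kills $y_1,\dots,y_j$, whose projections span a space of dimension $\min(j,|C|)$. Hence $|C|\ge j+2$. ∎

**Lemma 3.** *If $t\ge1$ is an integer and $g_2(S)\le\binom{t+1}2+1$, then*
$$\lambda(S)\ge\frac{g_2(S)}{15(t+6)}.$$

*Proof.* Suppose that $s\ge1$ and $q_j\le\binom{s+1}2+1$, and put $r=r_{j+1}$. We claim that $q_j\le r(s+1)/2$. For $r\le s$ this follows from Lemma 2(1). For $r\ge s+1$ it follows from $\binom{s+1}2+1\le(s+1)^2/2$. Consequently
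$$q_{j+1}=q_j-r\le\frac{s-1}{s+1}\,q_j\le\binom s2+1 .$$

Apply this with $s=t,t-1,\dots,1$, starting at $j=5$. With $\kappa=g_2(S)/\binom{t+1}2$, we obtain $q_{5+i}\le\kappa\binom{t+1-i}2$ for $0\le i\le t$. Equality holds for $i=0$, and $q_j=0$ for $j\ge t+5$.

Summation by parts gives
$$\lambda(S)=w_6q_5-\sum_{j\ge6}(w_j-w_{j+1})q_j .$$
This expression is decreasing in each of $q_6,q_7,\dots$. Substituting the upper bounds and using (4) with $m=t+5$,
$$\lambda(S)\ge\kappa\sum_{i=1}^t(t+1-i)w_{5+i}=\kappa\,\frac{t(t+1)}{30(t+6)}=\frac{g_2(S)}{15(t+6)}.\qquad∎$$

## 4. From vertex orderings to handles

Let $\Delta$ be a combinatorial 4-manifold. Given an ordering of its vertices, let $S_v^-$ and $S_v^+$ be the subcomplexes of $S_v$ induced by the vertices before and after $v$, respectively. Put
$$\mu=\sum_v b_1(S_v^-).$$

**Proposition 4.** *We have*
$$\sum_v\lambda(S_v)\le\frac g{15}. \tag{5}$$
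*If $t\ge1$ is an integer and $g\le\binom{t+1}2+1$, then*
$$30(\chi-2)\le(t+2)\,g, \tag{6}$$
*and some ordering satisfies*
$$\mu\le\frac{t+2}{t+6}\Big(\chi-2+\frac{2g}{15}\Big). \tag{7}$$

*Proof.* Counting faces by their last vertex gives $\chi=\sum_v(1-\chi(S_v^-))$. Alexander duality gives
$$\chi(S_v^-)=c(S_v^-)-b_1(S_v^-)+c(S_v^+)-1,$$
and this also holds when one of the two subcomplexes has no vertices. Hence
$$\mu=\chi+\sum_v\big(c(S_v^-)-1\big)+\sum_v\big(c(S_v^+)-1\big).$$

Order the vertices by independent uniform labels in $[0,1]$. Then the vertex sets of $S_v^-$ and $S_v^+$ each have the distribution in Lemma 1. Moreover $\sum_v(f_0(S_v)-10)=2f_1-10f_0=2g-30$. So
$$\mathbb E\,\mu\le\chi-2+\frac{2g}{15}-2\sum_v\lambda(S_v). \tag{8}$$

Adding the vertex $v$ attaches a cone over $S_v^-$, which raises $b_2$ by at most $b_1(S_v^-)$. Thus every ordering has $\mu\ge b_2(\Delta)\ge\chi-2$. Together with (8), this proves (5).

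By (F1), Lemma 3 applies to every vertex link. With (2), it gives
$$\sum_v\lambda(S_v)\ge\frac{4g+30(\chi-2)}{15(t+6)}.$$
Substituting into (5) gives (6). Substituting into (8) bounds $\mathbb E\,\mu$ by the right side of (7). ∎

The number $\mu$ is only a homological count, and $S_v^-$ may be knotted in $S_v$. When $\mu\le1$, this difficulty can be removed by reversing the ordering if necessary.

**Lemma 5.** *If some ordering has $\mu\le1$, then $\Delta$ has a PL handle decomposition with at most one 2-handle.*

*Proof.* Let the ordering be $v_1,v_2,\dots$. Let $D_i$ be the star of $v_i$ in the barycentric subdivision; it is a PL 4-ball. The union $M_i=D_1\cup\dots\cup D_i$ is a regular neighborhood of $\Delta[\{v_1,\dots,v_i\}]$, and so is a compact PL 4-manifold.

Identify $\partial D_i$ with the barycentric subdivision of $S_{v_i}$. Then $N_i^-=D_i\cap M_{i-1}$ is a regular neighborhood of $S_{v_i}^-$. The closure $N_i^+$ of its complement in $\partial D_i$ is a regular neighborhood of $S_{v_i}^+$. Let $F_i$ be their common boundary, a possibly empty or disconnected orientable surface.

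The Mayer–Vietoris sequence and Alexander duality give $b_1(F_i)=2b_1(S_{v_i}^-)$. Since $\mu\le1$, all components of all the surfaces $F_i$ are spheres, except for at most one torus.

We use Alexander's theorems that a PL 2-sphere in $S^3$ bounds a ball on each side, and that a PL torus in $S^3$ bounds a solid torus on at least one side. If a torus occurs in $F_i$, then one of the two adjacent components of $N_i^-$ and $N_i^+$ is a solid torus with some disjoint open balls removed. Reversing the ordering interchanges $N^-$ and $N^+$ at every vertex. So we may assume that this component belongs to $N_i^-$.

Every other component of every $N_j^-$ has only spherical boundary, so it is $S^3$ with some disjoint open balls removed. Such a component has a handle decomposition without 1-handles. A punctured solid torus has one with a single 1-handle. Thus the manifolds $N_j^-$ have handle decompositions with at most one 1-handle in total.

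By the collar theorem,
$$M_i\cong M_{i-1}\cup(N_i^-\times[0,1])\cup D_i ,$$
where the two ends of the product are glued to the copies of $N_i^-$ in $\partial M_{i-1}$ and $\partial D_i$. Regard $D_i$ as a 0-handle. Then attach $h\times[0,1]$ for each handle $h$ of $N_i^-$ in turn. If $h=B^k\times B^{3-k}$ is a $k$-handle, then $h\times[0,1]$ is attached along $\partial(B^k\times[0,1])\times B^{3-k}$, so it is a $(k+1)$-handle. The resulting decomposition of $\Delta$ has at most one 2-handle. ∎

### Proof of Theorem B

In part 1, apply (7) with $t=6$ to get $\mu\le\frac23\cdot\frac{44}{15}=\frac{88}{45}<2$. In part 2, apply it with $t=5$ to get $\mu\le\frac7{11}\cdot\frac{47}{15}=\frac{329}{165}<2$.

In both cases Lemma 5 gives a handle decomposition with $m_2\le1$ handles of index 2. Arrange the handles by increasing index. By connectedness, we can cancel all but one 0-handle against 1-handles, and dually all but one 4-handle against 3-handles. If $m_1$ and $m_3$ handles of indices 1 and 3 remain, then
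$$\chi=2-m_1+m_2-m_3 .$$

*Suppose $\chi=3$.* Then $m_2=1$ and $m_1=m_3=0$. Surgery on the attaching knot of the 2-handle gives $S^3$, so by (F7) it is a $\pm1$-framed unknot. Hence $\Delta\cong\mathbb{CP}^2$.

*Suppose $\chi=2$.* If $m_2=0$, then $\Delta$ is a union of two balls along their boundaries, so it is a PL sphere. Otherwise $m_1+m_3=1$. After passing to the dual decomposition if necessary, $m_1=0$ and $m_3=1$. Then $\Delta$ is simply connected, hence orientable, and its 3-handle and 4-handle together form $S^1\times B^3$. So surgery on the attaching knot gives $S^1\times S^2$. By (F7), the knot is a 0-framed unknot and
$$\Delta\cong(B^2\times S^2)\cup(S^1\times B^3)=S^4 .$$

Part 3 follows from (F2) and part 1. For its sharpness (compare [Sw2, Remark 4.11]), take Walkup's triangulation of $\mathbb{RP}^3$ with 11 vertices and 51 edges [Wa]. It has only four non-edges, so some vertex is adjacent to all the others. The one-point suspension at that vertex has 12 vertices and 62 edges, so $g_2=17$. It is an $\mathbb F$-homology 4-sphere when $\operatorname{char}\mathbb F\ne2$, and it is not a manifold. ∎

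## 5. Proof of Theorem A

Let $\Delta$ be a homology 4-manifold with $g\le11$. By (F2) and (F3), it is a simply connected combinatorial manifold, so $\chi\ge2$. Inequality (6), with $t=4$ and with $t=3$, gives
$$\chi\in\{2,3,4\},\qquad\text{and}\qquad \chi\ge3\ \Longrightarrow\ g\ge6. \tag{9}$$
By Theorem B, part 1 of Theorem A will follow once we exclude $\chi=4$.

### 5.1 Large cliques

**Lemma 6.** *If $\chi=4$ and $g\le11$, then $\Delta$ has a 10-clique. If $\chi=3$ and $g=6$, then it has a 9-clique.*

*Proof.* Note that $(w_6,w_7,w_8)=\frac1{2520}(24,15,10)$, and that (5) reads $2520\sum_v\lambda(S_v)\le168g$.

Let $\chi=4$, and suppose that $r_9=0$ for every vertex link. For each link,
$$9\cdot2520\,\lambda(S_v)-161\,g_2(S_v)=55r_6-26r_7-71r_8 .$$
We check that this is nonnegative. If $r_8=0$, use $r_6\ge r_7$. Otherwise $r_6>r_7>r_8$, and these numbers sum to at most 11, so $r_8\le2$. The expression is then at least $29r_7+55-71r_8\ge84-42r_8\ge0$.

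Summing over $v$ and using (2), we get $9\cdot168g\ge161(4g+60)$. This says $868g\ge9660$, which is false for $g\le11$.

So some link has $r_9>0$. By Lemma 2(1), its nonzero terms $r_6,r_7,\dots$ are $(4,3,2,1)$ or $(5,3,2,1)$. Thus $q_7=3$ and $q_8=1$. Lemma 2(2) gives a 9-clique in this link, and hence a 10-clique in $\Delta$.

Now let $\chi=3$ and $g=6$. If $r_8=0$ for every link, then $2520\lambda(S_v)\ge\frac{39}2g_2(S_v)$. Summing gives $1008\ge\frac{39}2\cdot54=1053$, a contradiction. So some link has the sequence $(3,2,1)$, with $q_6=3$ and $q_7=1$. This link has an 8-clique, and $\Delta$ has a 9-clique. ∎

### 5.2 Reduced triangulations

We use a vertex splitting due to Walkup [Wa], which also appears in [BS1]. Suppose that $\Delta$ is prime and that some $S_v$ has a missing facet $\sigma$. Then $\sigma\notin\Delta$, since otherwise $\sigma\cup\{v\}$ would be a missing facet of $\Delta$. Write $S_v=S_1\#_\sigma S_2$, and replace the star of $v$ by the ball $(v_1*S_1)\cup(v_2*S_2)$. This preserves the PL type. It adds one vertex and four edges, so it lowers $g$ by one.

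Call $\Delta$ *reduced* if $g>0$ and both $\Delta$ and all its vertex links are prime.

Fix a generic embedding of the vertices in $\mathbb R^5$. The stresses of $\Delta$ form a space of dimension $g$. Those supported on a given $m$-clique, $m\ge6$, form a subspace of dimension $\binom{m-5}2$. A 7-clique supports a stress that is nonzero on all its edges, namely $\omega_{ab}=\delta_a\delta_b$, where $\delta$ is the affine dependence of the seven points.

**Lemma 7.** *Let $\Delta$ be reduced, and let $e$ be an edge of $S_u$. Then some stress supported on the star of $u$ is nonzero on $e$. Consequently, a clique $C$ with $|C|\ge7$ and $\binom{|C|-5}2=g$ contains every vertex.*

*Proof.* The link $S_u$ is not the boundary of a 4-simplex. Otherwise its vertex set would be a missing facet, or $\Delta$ would be the boundary of the 5-simplex.

By (F5) and coning, the graph of the star of $u$ minus $e$ is generically 5-rigid. So the row of $e$ in the rigidity matrix of the star is a linear combination of the other rows. This dependence is the required stress.

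For the last statement, every stress is supported on $C$, while every edge lies in some vertex link. So every edge lies in $C$. ∎

### 5.3 Excluding $\chi=4$

**Proposition 8.** *No combinatorial 4-manifold has $\chi=4$ and $g\le11$.*

*Proof.* Choose a counterexample $\Delta$, minimizing first $g$ and then $f_0$.

Suppose $\Delta$ is a connected sum. By (9) and additivity, either both summands have $\chi=3$, which forces $g\ge12$, or one summand is a smaller counterexample. So $\Delta$ is prime by (F4). By vertex splitting and minimality, it is reduced.

By Lemma 6 there is a 10-clique $C$, so $g\ge10$. If $g=10$, then $C$ is the whole vertex set by Lemma 7, and (1) gives $f_2=120=\binom{10}3$. This contradicts (F6). Hence $g=11$, and there is a vertex $v\notin C$.

**Step 1. The link of $v$ is the join of two 3-cycles.**

Let $E'$ be the set of edges not contained in $C$. The restrictions of stresses to $E'$ form a space of dimension $11-10=1$. By Lemma 7, each edge is in the support of some stress. Therefore:

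> $(\ast)$ A stress that is nonzero on one edge of $E'$ is nonzero on every edge of $E'$.

Let $u$ be a neighbor of $v$. The link $S_u$ has an edge containing $v$, and that edge is in $E'$. By Lemma 7 and $(\ast)$, all of $E'$ lies in the star of $u$. In particular, $u$ is adjacent to every other neighbor of $v$.

So $v$ and its neighbors form a clique $Q$. We have $|Q|\ge7$, since $S_v$ is not the boundary of a simplex. By $(\ast)$, every 7-subset of $Q$ containing $v$ contains all edges of $E'$, including all edges at $v$. Hence $|Q|=7$, and every edge of $E'$ lies in $Q$.

A 3-sphere with six vertices is the join of the boundaries of two simplices. Since $S_v$ is prime,
$$S_v=J:=\partial A*\partial X,\qquad |A|=|X|=3 .$$
Put $N=A\cup X$, so that $Q=N\cup\{v\}$.

**Step 2. The complex has 11 vertices.**

If $A\notin\Delta$, we can replace the ball $v*J$ by the ball $A*\partial X$. This removes one vertex and six edges, so it lowers $g$, contrary to minimality. Hence $A\in\Delta$, and likewise $X\in\Delta$.

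The link of $A$ does not contain $v$, because $A\notin J$. It contains no $x\in X$, because $A\cup\{v\}$ would then be a missing facet of $S_x$. So the link of $A$ avoids $Q$, and the same holds for the link of $X$. Thus
$$\Delta[Q]=(v*J)\cup\{A,X\}. \tag{10}$$

It also follows that each vertex of $N$ has a neighbor outside $Q$. Since all edges of $E'$ lie in $Q$, this forces $N\subset C$. Every vertex outside $C$ belongs to $Q$, so $v$ is the only such vertex.

The vertex set is therefore $Q\sqcup P$ with $|P|=4$, and $C=N\cup P$. We have $f_0=11$ and $f_1=51$, so $f_2=134$ by (1). Exactly 15 triangles contain $v$. Hence exactly one of the 120 triples in $C$ is a non-face. Call it $T$.

**Step 3. We have $P=T\cup\{p\}$ for some vertex $p$, and $\Delta[P]=p*\partial T$.**

By (10), $\chi(\Delta[Q])=3$. So $\chi(\Delta[P])=1$ by (3).

For $a\in N$, (10) shows that $S_a[Q]$ is a cone with one extra edge, so its Euler characteristic is 0. By (3),
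$$\chi(S_a[P])=0\qquad\text{for all }a\in N. \tag{11}$$
In particular, no set $P\cup\{a\}$ is a facet. Since $v$ has no neighbor in $P$, the set $P$ is not a face.

Thus $\Delta[P]$ has four vertices, six edges, no tetrahedron and Euler characteristic 1. It has exactly three triangles, as claimed.

**Step 4. For $a\in A$ and $x\in X$, the link $L$ of the edge $ax$ does not contain $\partial T$.**

By (10), $L[Q]$ is a cone with apex $v$. By Alexander duality in the 2-sphere $L$, the complex $L[P]$ is acyclic. An acyclic subcomplex of the disc $p*\partial T$ that contains $\partial T$ must be the whole disc. In that case $S_a[P]$ would also be the whole disc, contradicting (11).

**Step 5. The link of $A$ is $\partial T$.**

Let $K=J\cap S_p$. Every triple in $C$ other than $T$ is a face, so $K$ has 6 vertices and 15 edges.

Let $\sigma=N\setminus\{a,x\}$ be one of the nine facets of $J$. Let $j_\sigma$ be the number of its triangles that lie in $K$. Put $\varepsilon_\sigma=1$ if $\sigma\in K$, and $\varepsilon_\sigma=0$ otherwise.

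The complex $\Delta[T\cup\{a,x\}]$ has 5 vertices, 10 edges, 9 triangles and, by Step 4, at most 2 tetrahedra. So its Euler characteristic is at least 2.

The complementary induced subcomplex is $\Delta[\sigma\cup\{v,p\}]$. It has $f$-vector $(6,\,14,\,16,\,5+j_\sigma,\,1+\varepsilon_\sigma)$, so its Euler characteristic is $4-j_\sigma+\varepsilon_\sigma$. By (3) this is at most 2, and hence $j_\sigma\ge2$. If $\varepsilon_\sigma=1$, then $j_\sigma=4$. In all cases
$$j_\sigma\ge2+2\varepsilon_\sigma .$$

Each triangle of $J$ lies in two facets. Summing over $\sigma$ gives $2f_2(K)\ge18+2f_3(K)$, and therefore
$$\chi(K)=6-15+f_2(K)-f_3(K)\ge0 .$$

On the other hand, $S_p$ has vertex set $N\cup T$, and $S_p[T]=\partial T$. So $\chi(S_p[N])=0$ by (3). By (10), $S_p[N]$ consists of $K$ together with whichever of the triangles $A$ and $X$ lie in $S_p$. Each of these would add 1 to the Euler characteristic, so neither lies in $S_p$.

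The link of $A$ is thus a cycle that avoids $Q\cup\{p\}$. It must be $\partial T$.

**Step 6. Conclusion.**

Since $T\notin\Delta$, we can perform the bistellar move that replaces $A*\partial T$ by $\partial A*T$. This preserves $g$ and the link of $v$, and it makes $A$ a non-face. Now replace $v*J$ by $A*\partial X$, as in Step 2. The result is a counterexample with $g=10$, contradicting minimality. ∎

This proves part 1 of Theorem A.

### 5.4 The case $g=6$

Stellar subdivision of a facet preserves both $g$ and the PL type. This gives one direction of part 2.

Conversely, let $\Delta$ be a non-sphere with $g\le6$. By part 1 and (9), $\chi=3$ and $g=6$. We use induction on $f_0$.

If $\Delta$ is a connected sum, then by (9) one summand has $\chi=3$ and $g_2=6$. The other has $g_2=0$, so it is a stacked sphere. Taking a connected sum with a stacked sphere amounts to repeated stellar subdivision of facets, so the induction hypothesis finishes this case.

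Otherwise $\Delta$ is prime. It is then reduced, since vertex splitting would contradict (9). By Lemmas 6 and 7, it has 9 vertices and 36 edges. By (1), $f_2=84=\binom93$. Hence $\Delta=\mathbb{CP}^2_9$ by (F6). This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

### Part 1

We use induction on the dimension, starting at three. By the enumeration of Lutz, Sulanke and Swartz [LSS], an integral homology 3-sphere with $g_2\le20$ is $S^3$; see also [Sw2, Remark 4.11].

Let $d\ge4$. By (F1) and induction, all vertex links are PL spheres. For $d=4$, apply Theorem B. For $d\ge5$ we have $20<\binom{d+2}2$, so the manifold is simply connected by (F3). It is then a PL sphere, by the PL Poincaré theorem in dimensions at least five. ∎

### Part 2

The case $d=4$ is the theorem of [BS1], and it also follows from Theorem A. Let $d\ge5$ and $m=\lfloor d/2\rfloor$. By (F3), $\Delta$ is simply connected, and hence orientable. By the PL Poincaré theorem, it suffices to show that $\Delta$ has the homology of a sphere in every prime characteristic.

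Fix an infinite field $\mathbb F$. Let $\beta_i$ be the reduced Betti numbers over $\mathbb F$, and put $B_i=\beta_i-\beta_{i-1}+\dots\pm\beta_0$. Write $g_j=h_j-h_{j-1}$, where $(h_j)$ is the $h$-vector of $\Delta$. Let $\Theta$ be a generic linear system of parameters, let $\omega$ be a further generic linear form, and put
$$a_j=\dim\big(\mathbb F[\Delta]/(\Theta,\omega)\big)_j .$$
By (F1), $a_2=g_2<\binom{m+2}2$. Macaulay's theorem then gives
$$a_j<\binom{m+j}j\qquad(j\ge2). \tag{12}$$

We use three further known results, all discussed in [Sw2, §§1–3].

*Schenzel's formula and the socle bound.* The degree $j$ part of $\mathbb F[\Delta]/(\Theta)$ has dimension $h_j+\binom{d+1}jB_{j-2}$. The socle has dimension at least $\binom{d+1}j\beta_{j-1}$ in that degree [NS]. Since $\omega$ kills the socle,
$$a_j\ge g_j+\binom{d+2}jB_{j-2}. \tag{13}$$

*Klee's relations.* We have $h_{d+1-j}-h_j=(-1)^j\binom{d+1}j\big(\chi(\Delta)-\chi(S^d)\big)$.

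*The lower bound in characteristic 2.* Simplicial spheres have the Lefschetz property in characteristic 2 [PP, KX]. Applying this to the vertex links, [MNe, Theorem 5.4] gives
$$g_j\ge\binom{d+2}jB_{j-1}\qquad\text{for }1\le j\le\tfrac{d+1}2,\text{ if }\operatorname{char}\mathbb F=2. \tag{14}$$

Suppose that $\Delta$ is not an $\mathbb F$-homology sphere, and let $k$ be least with $\beta_k\ne0$. By Poincaré duality, $1\le k\le m$. Note that $B_{k-1}=0$ and $B_k\ge1$.

If $d=2k$, then Klee's relations and (13) give $a_{m+1}\ge g_{m+1}=\binom{2m+1}{m}\beta_m$. This contradicts (12). So we may assume $2k<d$.

If $\operatorname{char}\mathbb F=2$, then (13) and (14) give $a_{k+1}\ge g_{k+1}\ge\binom{d+2}{k+1}$, again contradicting (12). So $\Delta$ is a mod 2 homology sphere. By (14) and Klee's relations, $g_j\ge0$ for all $j\le m+1$. This conclusion does not depend on the field.

Now let the characteristic be odd. If $k\le m-1$, then (13) gives $a_{k+2}\ge\binom{d+2}{k+2}$, contradicting (12). The remaining case is $k=m$ and $d=2m+1$. Here Klee's relations give $g_{m+1}+g_{m+2}=0$, so by (13),
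$$a_{m+1}+a_{m+2}\ge\binom{2m+3}{m+2}>\binom{2m+1}{m+1}+\binom{2m+2}{m+2}.$$
This also contradicts (12). Hence $\Delta$ is a PL sphere.

For sharpness, there are non-spherical combinatorial manifolds of dimensions $d=4,8,16$ with $3d/2+3$ vertices [KL, BK2, Gf]. They satisfy $g_2\le\binom{f_0-d-1}2=\binom{d/2+2}2$. ∎

## References

- **[Al]** J. W. Alexander, The combinatorial theory of complexes, *Ann. of Math.* 31 (1930).
- **[BD1]** B. Bagchi, B. Datta, Combinatorial triangulations of homology spheres, *Discrete Math.* 305 (2005).
- **[BD2]** B. Bagchi, B. Datta, Minimal triangulations of sphere bundles over the circle, *J. Combin. Theory Ser. A* 115 (2008).
- **[BD3]** B. Bagchi, B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, *European J. Combin.* 36 (2014).
- **[BK1]** U. Brehm, W. Kühnel, Combinatorial manifolds with few vertices, *Topology* 26 (1987).
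- **[BK2]** U. Brehm, W. Kühnel, 15-vertex triangulations of an 8-manifold, *Math. Ann.* 294 (1992).
- **[BS1]** B. Basak, S. Sarkar, A structure theorem for homology 4-manifolds with $g_2\le5$, arXiv:2302.02355.
- **[BS2]** B. Basak, S. Sarkar, On a construction of some homology $d$-manifolds, arXiv:2206.01117.
- **[CHH]** A. Conca, J. Herzog, T. Hibi, Rigid resolutions and big Betti numbers, *Comment. Math. Helv.* 79 (2004).
- **[Ga]** D. Gabai, Foliations and the topology of 3-manifolds III, *J. Differential Geom.* 26 (1987).
- **[Gf]** A. A. Gaifullin, 634 vertex-transitive and more than $10^{103}$ non-vertex-transitive 27-vertex triangulations of manifolds like the octonionic projective plane, *Izv. Math.* 88 (2024).
- **[GL]** C. McA. Gordon, J. Luecke, Knots are determined by their complements, *J. Amer. Math. Soc.* 2 (1989).
- **[Ka]** G. Kalai, Rigidity and the lower bound theorem I, *Invent. Math.* 88 (1987).
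- **[KL]** W. Kühnel, G. Lassmann, The unique 3-neighborly 4-manifold with few vertices, *J. Combin. Theory Ser. A* 35 (1983).
- **[KX]** K. Karu, E. Xiao, On the anisotropy theorem of Papadakis and Petrotou, *Algebr. Comb.* 6 (2023).
- **[LP]** F. Laudenbach, V. Poénaru, A note on 4-dimensional handlebodies, *Bull. Soc. Math. France* 100 (1972).
- **[LSS]** F. H. Lutz, T. Sulanke, E. Swartz, $f$-vectors of 3-manifolds, *Electron. J. Combin.* 16(2) (2009); arXiv:0805.1144.
- **[MNe]** S. Murai, E. Nevo, On $r$-stacked triangulated manifolds, *J. Algebraic Combin.* 39 (2014).
- **[MNo]** S. Murai, I. Novik, Face numbers and the fundamental group, *Israel J. Math.* 222 (2017); arXiv:1606.02550.
- **[Mu]** S. Murai, Tight combinatorial manifolds and graded Betti numbers, *Collect. Math.* 66 (2015).
- **[NS]** I. Novik, E. Swartz, Socles of Buchsbaum modules, complexes and posets, *Adv. Math.* 222 (2009).
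- **[PP]** S. A. Papadakis, V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.
- **[RS]** C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
- **[Sw1]** E. Swartz, Face enumeration: from spheres to manifolds, *J. Eur. Math. Soc.* 11 (2009); arXiv:0709.3998.
- **[Sw2]** E. Swartz, Thirty-five years and counting, arXiv:1411.0987.
- **[Wa]** D. W. Walkup, The lower bound conjecture for 3- and 4-manifolds, *Acta Math.* 125 (1970).
- **[Z]** H. Zheng, The rigidity of the graphs of homology spheres minus one edge, *Discrete Math.* 343 (2020); arXiv:1704.03484.
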